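\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=1.09in]{geometry}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\title[A short proof of the radical well-mixed basis theorem]
{A short proof of the ascending chain condition for radical well-mixed difference ideals}
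\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that radical well-mixed
difference ideals have finite bases in a difference polynomial ring in finitely
many indeterminates over an arbitrary difference field. We show that every prime
difference ideal is the least difference ideal that contains a suitable finite
set and is saturated with respect to a single polynomial. This is proved by
pseudo-division in the variables of lowest order, and a standard maximality
argument then gives the basis theorem. The proof relies only on Hilbert's basis
theorem and Zorn's lemma. It needs neither generic freeness, nor going-down, nor
the Ritt--Raudenbush theorem.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's basis theorem fails for difference ideals. Its classical substitute is
the theorem of Ritt and Raudenbush \cite{RittRaudenbush}, by which ascending
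chains of perfect ideals stabilize in a ring of difference polynomials in
finitely many indeterminates. The radical well-mixed ideals form a larger class,
which includes the prime difference ideals that are not reflexive.

Hrushovski asked whether the chain condition extends to this class, and proved it
under a boundedness hypothesis \cite[Section~4.6]{Hrushovski}.\footnote{The
unrestricted statement occurs as Corollary~4.26 in an arXiv version of
\cite{Hrushovski}. The 2012 revision poses it as a problem, and later authors
treat it as open.} Levin found that radicality cannot be omitted
\cite{LevinMixed}. Wang settled the monomial and binomial cases
\cite{WangMonomial,WangBinomial}, and Wibmer treated difference Hopf algebras and
stated the general case as a conjecture \cite{Wibmer}. Li and Wang \cite{LiWang}
recently proved the conjecture. They use generic freeness, going-down and
Noetherian induction to compare perfect and radical well-mixed closures. They
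combine this comparison with the Ritt--Raudenbush theorem and a transfer theorem
for extensions of finite type, and reach arbitrary coefficient fields by a second
going-down argument. We know of no other complete proof.

Let $K$ be a \emph{difference field}, that is, a field with an endomorphism
$\sigma$. We call $K$ \emph{inversive} when $\sigma(K)=K$. Fix $n\ge0$ and let
\[
 R=K\{y_1,\ldots,y_n\}=K[\sigma^j(y_i):1\le i\le n,\ j\ge0]
\]
be the difference polynomial ring. The least radical well-mixed difference ideal
containing a set $U$ is denoted by $\CC(U)$, and the least perfect one by
$\PP(U)$. The terminology is recalled in Section~\ref{sec:closures}.

The purpose of this paper is to prove the following theorem by elementary means.

\begin{theorem}[Li--Wang basis theorem]\label{thm:main}
Let $K$ be an arbitrary difference field. Each radical well-mixed difference
ideal $I$ of $R$ equals $\CC(F)$ for some finite set $F\subseteq I$. Hence every
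ascending chain of such ideals stabilizes.
\end{theorem}

Perfect ideals are radical and well-mixed, so this contains the Ritt--Raudenbush
theorem. The other two principal results of \cite{LiWang} also follow at once.
The second of them is a step toward the basis theorem in that paper, whereas here
it is a consequence.

\begin{corollary}\label{cor:main}
Let $A$ be a finitely difference-generated difference $K$-algebra.
\begin{enumerate}
\item The radical well-mixed difference ideals of $A$ satisfy the ascending chain
condition and have finite bases.
\item For each $U\subseteq A$ there is $N\ge0$ with
$\PP(U)=\{a\in A:\sigma^N(a)\in\CC(U)\}$.
\end{enumerate}
\end{corollary}

We obtain Theorem~\ref{thm:main} from a statement about prime ideals in which
neither closure appears. Call an ideal $J$ \emph{$e$-saturated} if $ef\in J$
implies $f\in J$.

\begin{theorem}[Saturation by one polynomial]\label{thm:saturation}
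Let $K$ be an arbitrary difference field and $I$ a prime difference ideal of $R$,
not necessarily reflexive. There are a finite set $F\subseteq I$ and a polynomial
$e\in R\setminus I$ such that every $e$-saturated difference ideal containing $F$
contains $I$.
\end{theorem}

No condition is placed on the transforms of $e$. Ritt reduction cannot give this
directly: it eliminates the highest variable of a polynomial $f$, so the
divisors and their leading coefficients must be shifted up to the order of $f$.
We eliminate the variables of order zero instead, and then one finite list of
divisors serves for every $f$. If $I$ is reflexive and $K$ is inversive, the
coefficients of the remainder are transforms of elements of $I$ of smaller order,
and induction on the order applies. The general case reduces to this one because
$e$-saturation is preserved by extension of the coefficient field.

Several ingredients come from earlier work. The maximality argument of
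Section~\ref{sec:closures} is the usual one for basis theorems
\cite{RittRaudenbush,Kaplansky}, and forms of it for radical well-mixed ideals
occur in \cite{Hrushovski} and \cite[Section~5]{LiWang}. From Li and Wang we take
the idea of viewing $R$ as an algebra of finite type over the variables of
positive order and inverting one element. Lemma~\ref{lem:division} is a variant,
for prime ideals and with control of the order, of their generic finite
generation lemma \cite[Lemma~5.3]{LiWang}. Shifting finitely many elements of a
reflexive closure back into the original ideal is a familiar device
\cite{LevinPrime,LiWang}. Difference ideals saturated with respect to a set of
monomials that is not $\sigma$-stable appear in \cite{WangBinomial}, and lowest
variables enter Levin's reduction for inversive difference polynomials
\cite{LevinColeader}. Our contribution is the induction in
Proposition~\ref{prop:inversive}, together with the resulting
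Theorem~\ref{thm:saturation}.

Section~\ref{sec:closures} reduces the basis theorem to prime ideals.
Section~\ref{sec:division} contains the division lemma and the inversive case.
Section~\ref{sec:descent} proves the results stated above, and
Section~\ref{sec:examples} illustrates the method.

\section{Closures and the reduction to prime ideals}\label{sec:closures}

In this section $A$ is any commutative unital ring with an endomorphism $\sigma$.
For an ideal $J$ and $e\in A$, put $J:e=\{a\in A:ea\in J\}$.

\begin{definition}
An ideal $J$ with $\sigma(J)\subseteq J$ is a \emph{difference ideal}. It is
\emph{well-mixed} if $a\sigma(b)\in J$ whenever $ab\in J$, and \emph{reflexive}
if $a\in J$ whenever $\sigma(a)\in J$. It is \emph{perfect} if $a\in J$ whenever
a product of transforms $\sigma^j(a)$, $j\ge0$, lies in $J$. The words
\emph{radical} and \emph{prime} have their ordinary meanings. A \emph{finite
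basis} of a radical well-mixed ideal $J$ is a finite set $F$ with $J=\CC(F)$.
\end{definition}

\begin{lemma}[Unions and colon ideals]\label{lem:basic}\leavevmode
\begin{enumerate}
\item A directed union of radical well-mixed ideals is radical and well-mixed.
Each finite subset of $\CC(U)$ lies in $\CC(U_0)$ for some finite
$U_0\subseteq U$.
\item If $J$ is radical and well-mixed, then $J:e$ is an $e$-saturated radical
well-mixed difference ideal containing $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each defining implication can be checked in one member of the family. In
particular, the union of the ideals $\CC(U_0)$ is radical and well-mixed. It
contains $U$, so it equals $\CC(U)$.

(b) If $eab\in J$, then $ea\sigma(b)\in J$. This gives well-mixedness and, with
$a=1$, stability under $\sigma$. If $e^ka^l\in J$ with $k,l\ge1$, then a power of
$ea$ lies in $J$, so $ea\in J$. This gives both radicality and saturation.
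\end{proof}

\begin{lemma}[Reduction to primes]\label{lem:reduction}
Suppose that for every prime difference ideal $I$ of $A$,
\begin{equation}\label{eq:multiplier}
 eI\subseteq\CC(F)\quad
 \text{for some finite $F\subseteq I$ and some $e\in A\setminus I$}.
\end{equation}
Then every radical well-mixed ideal of $A$ has a finite basis.
\end{lemma}

\begin{proof}
Assume not. If the union of a chain of radical well-mixed ideals has a finite
basis, that basis lies in a member of the chain, which then equals the union. So
Zorn's lemma gives a radical well-mixed ideal $I$ that is maximal among those
with no finite basis. It is proper, since $A=\CC(\{1\})$. For each $u\notin I$
the ideal $\CC(I\cup\{u\})$ has a finite basis, so Lemma~\ref{lem:basic}(a) gives
a finite set $H_u\subseteq I$ with
\begin{equation}\label{eq:Hu}
 I\subseteq\CC(H_u\cup\{u\}).
\end{equation}

The ideal $I$ satisfies \eqref{eq:multiplier}. If $I$ is prime, this is the
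hypothesis. Otherwise take $e,u\notin I$ with $eu\in I$, and put
$F=H_u\cup\{eu\}$. The radical well-mixed ideal $\CC(F):e$ contains $H_u$ and
$u$, so it contains $I$ by \eqref{eq:Hu}.

With $F$ and $e$ as in \eqref{eq:multiplier}, let $J=\CC(F\cup H_e)\subseteq I$.
For $f\in I$, the radical well-mixed ideal $J:f$ contains $H_e$ and $e$, so it
contains $f$ by \eqref{eq:Hu}. Thus $f^2\in J$, and $f\in J$. Therefore $I=J$ has
a finite basis, a contradiction.
\end{proof}

\section{Division from below and the inversive case}\label{sec:division}

For $n=0$, Theorem~\ref{thm:saturation} holds with $F=\varnothing$ and $e=1$, so
we assume $n\ge1$. Arrange the variables in one sequence by setting
$x_{jn+i-1}=\sigma^j(y_i)$. Then
\[
 R=K[x_0,x_1,x_2,\ldots],\qquad \sigma(x_i)=x_{i+n}.
\]
For a prime ideal $P$ of $R$, write
\[
 P_{[i,h]}=P\cap K[x_i,\ldots,x_h],
\]
with $P_{[i,h]}=P\cap K=0$ when $i>h$. Note that an $e$-saturated ideal is also
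saturated with respect to each factor of $e$. The next lemma does not involve
$\sigma$.

\begin{lemma}[Division from below]\label{lem:division}
Let $P$ be a prime ideal of $R$ and let $m\ge0$. There are a finite set
$F\subseteq P$ and a polynomial $e\in R\setminus P$ such that, for every
$e$-saturated ideal $J\supseteq F$ and every $h\ge0$,
\begin{equation}\label{eq:division}
 P_{[m,h]}\subseteq J\quad\Longrightarrow\quad P_{[0,h]}\subseteq J.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i<m$, consider the nonzero elements of $P\cap K[x_i,x_{i+1},\ldots]$
whose leading coefficient with respect to $x_i$ is not in $P$. If there are any,
choose one, $g_i$, of least degree $d_i$ in $x_i$, and let $e_i$ be its leading
coefficient. If there are none, put $g_i=0$ and $e_i=1$. Then
$e=\prod_{i<m}e_i$ is not in $P$. Choose $h_0\ge m$ so that all the $g_i$ lie in
$P_{[0,h_0]}$. By Hilbert's basis theorem, this ideal of $K[x_0,\ldots,x_{h_0}]$
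has a finite generating set $F$.

Let $J\supseteq F$ be $e$-saturated. Then $P_{[0,h_0]}\subseteq J$, so $J$
contains every $g_i$, and \eqref{eq:division} holds for $h\le h_0$. For $h>h_0$
it suffices to prove, for each $i<m$, that
\[
 P_{[i+1,h]}\subseteq J\quad\Longrightarrow\quad P_{[i,h]}\subseteq J.
\]
Assume the left side. Let $0\ne f\in P_{[i,h]}$ have degree $d$ in $x_i$ and
leading coefficient $c\in K[x_{i+1},\ldots,x_h]$. By induction on $d$, we may
suppose that $J$ contains all elements of $P_{[i,h]}$ of smaller degree in $x_i$,
the zero polynomial included.

If $c\in P$, then $c\in P_{[i+1,h]}\subseteq J$. Also $f-cx_i^d$ lies in
$P_{[i,h]}$ and has smaller degree, so it lies in $J$. Hence $f\in J$.

If $c\notin P$, then $g_i\ne0$ and $d\ge d_i$ by the choice of $g_i$. Since
$h>h_0$, the polynomial
\[
 e_if-cx_i^{d-d_i}g_i
\]
lies in $P_{[i,h]}$. It has smaller degree, so it lies in $J$. Hence
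$e_if\in J$, and saturation gives $f\in J$.
\end{proof}

\begin{proposition}[Reflexive primes, inversive case]\label{prop:inversive}
Let $K$ be inversive and let $P$ be a reflexive prime difference ideal of $R$.
There are a finite set $F\subseteq P$ and a polynomial $e\in R\setminus P$ such
that every $e$-saturated difference ideal $J\supseteq F$ contains $P$.
\end{proposition}

\begin{proof}
Take $F$ and $e$ from Lemma~\ref{lem:division} with $m=n$. We prove
$P_{[0,h]}\subseteq J$ by induction on $h$. By \eqref{eq:division}, it is enough
to show that $P_{[n,h]}\subseteq J$. For $h<n$ this set is zero. For $h\ge n$,
inversiveness shows that $\sigma$ maps $K[x_0,\ldots,x_{h-n}]$ onto
$K[x_n,\ldots,x_h]$. Reflexivity and the induction hypothesis now give
\[
 P_{[n,h]}=\sigma\bigl(P_{[0,h-n]}\bigr)\subseteq\sigma(J)\subseteq J.\qedhere
\]
\end{proof}

\section{Descent to an arbitrary difference field}\label{sec:descent}

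We now drop inversiveness and reflexivity together. Let $L$ be the inversive
closure of $K$ \cite{Cohn}, namely the direct limit of
$K\xrightarrow{\sigma}K\xrightarrow{\sigma}\cdots$, with $K$ embedded as the
first term and $\sigma$ acting termwise. It is an inversive difference field, and
each of its elements has a transform in $K$. Put $S=L\{y_1,\ldots,y_n\}$. For
every $f\in S$ we have $\sigma^r(f)\in R$ for all large $r$.

Choose a $K$-basis $(b_\lambda)$ of $L$ containing $1$. Then
$S=\bigoplus_\lambda Rb_\lambda$, and $JS=\bigoplus_\lambda Jb_\lambda$ for each
ideal $J$ of $R$. Comparing coordinates gives, for $e\in R$,
\begin{equation}\label{eq:extension}
 JS\cap R=J,\qquad
 J\text{ is $e$-saturated}\ \Longrightarrow\ JS\text{ is $e$-saturated}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
Define
\[
 P=\{f\in S:\sigma^r(f)\in I\text{ for some }r\ge0\}.
\]
Since $\sigma(I)\subseteq I$, we may replace ``some $r$'' by ``all large $r$''.
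Any finitely many elements of $S$ are sent into $R$ by all large powers of
$\sigma$, and $I$ is prime, so $P$ is a prime ideal of $S$. Moreover, $f\in P$ if
and only if $\sigma(f)\in P$.

Apply Proposition~\ref{prop:inversive} to $P$ over $L$, obtaining a finite
$F_1\subseteq P$ and $e_1\in S\setminus P$. Fix $r$ with
$\sigma^r(F_1)\subseteq I$ and $\sigma^r(e_1)\in R$. Then $\sigma^r(e_1)\notin I$,
because $e_1\notin P$. Next apply Lemma~\ref{lem:division} to $I$ over $K$ with
$m=rn$, obtaining a finite $F_2\subseteq I$ and $e_2\in R\setminus I$. Put
\[
 F=\sigma^r(F_1)\cup F_2\subseteq I,\qquad
 e=\sigma^r(e_1)\,e_2\in R\setminus I.
\]

Let $J\supseteq F$ be an $e$-saturated difference ideal of $R$. By
\eqref{eq:extension}, the difference ideal $JS$ is $\sigma^r(e_1)$-saturated.
Therefore $\{f\in S:\sigma^r(f)\in JS\}$ is an $e_1$-saturated difference ideal
of $S$. It contains $F_1$, and hence $P$. In other words,
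\[
 \sigma^r(P)\subseteq JS.
\]

Let $h\ge0$ and $f\in I_{[rn,h]}$. As $L$ is inversive, $f=\sigma^r(g)$ for some
$g\in S$, and $g\in P$ by definition. Thus $f\in JS\cap R=J$. Since $J$ is
$e_2$-saturated and contains $F_2$, implication \eqref{eq:division} gives
$I_{[0,h]}\subseteq J$. This holds for every $h$, so $I\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be a prime difference ideal of $R$, and take $F$ and $e$ from
Theorem~\ref{thm:saturation}. By Lemma~\ref{lem:basic}(b), $\CC(F):e$ is an
$e$-saturated difference ideal containing $F$. It therefore contains $I$, which
is \eqref{eq:multiplier}. By Lemma~\ref{lem:reduction}, every radical well-mixed
ideal of $R$ has a finite basis. The union of an ascending chain of such ideals
thus has a finite basis, and the chain is constant from the first member that
contains this basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
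(a) Write $A$ as a difference quotient of $R$ for a suitable $n$. A strictly
ascending chain of radical well-mixed ideals of $A$ pulls back to one of $R$, so
it is finite. Given such an ideal $J$, choose a finite $F\subseteq J$ with
$\CC(F)$ maximal. Then $\CC(F)=J$.

(b) Recall that the perfect ideals are exactly the reflexive radical well-mixed
ones. Indeed, a perfect ideal is plainly radical and reflexive, and it is
well-mixed because $u=a\sigma(b)$ satisfies $u\sigma(u)=a\sigma^2(b)\sigma(ab)$.
Conversely, a well-mixed ideal containing a product of transforms of $a$ contains
a power of a single transform.

The ideals $Q_m=\{a\in A:\sigma^m(a)\in\CC(U)\}$ are radical and well-mixed,
contain $U$, and increase with $m$. By (a), $Q_N=Q_{N+1}$ for some $N$. Then
$Q_N$ is reflexive, hence perfect. Every perfect ideal containing $U$ contains
$Q_N$, so $Q_N=\PP(U)$.
\end{proof}

\section{Examples and concluding remarks}\label{sec:examples}

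The two directions of division can be compared on an ideal studied in
\cite{WangBinomial}.

\begin{example}\label{ex:minors}
In $R=K\{u,v\}$ write $u_j=\sigma^j(u)$, $v_j=\sigma^j(v)$ and
$\Delta_{i,j}=u_iv_j-u_jv_i$. The $\Delta_{i,j}$ are the maximal minors of a
generic matrix with two rows, so they generate a prime difference ideal $P$. For
$h\ge2$, eliminating $u_h$ from $\Delta_{0,h}$ gives
\[
 v_{h-1}\Delta_{0,h}=v_h\Delta_{0,h-1}+v_0\,\sigma^{h-1}(\Delta_{0,1}),
\]
with a multiplier that depends on $h$. Eliminating $u_0$ gives
\[
 v_1\Delta_{0,h}=v_h\Delta_{0,1}+v_0\,\sigma(\Delta_{0,h-1}),
\]
with a multiplier that does not. By induction on $h$,
Theorem~\ref{thm:saturation} holds for $P$ with $F=\{\Delta_{0,1}\}$ and $e=v_1$.
\end{example}

The induction alternates between applying $\sigma$ and cancelling $e$. A single
saturation at the end would not be enough.

\begin{example}
Keep the notation of Example~\ref{ex:minors}, and take any finite $F\subseteq P$
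and any $e\notin P$. Choose $h$ so that $e$ involves only indices at most $h$ and
$F\subseteq(\Delta_{i,j}:i,j\le h)$. Define an ordinary $K$-algebra map
$R\to R/P$ by sending $u_j,v_j$ to their classes for $j\le h$, sending $v_{2h+1}$
to $1$, and sending all other variables to $0$. This map kills each
$\Delta_{i,j}$ with $|i-j|\le h$, and hence the difference ideal $[F]$ generated
by $F$. It sends $e^k\Delta_{0,2h+1}$ to the nonzero class of $e^ku_0$. Therefore
$P\ne\bigcup_{k\ge0}([F]:e^k)$.
\end{example}

\begin{remark}
Well-mixedness can be lost when an ideal is extended to the inversive closure
\cite[Example~7.3]{LiWang}. Stability under $\sigma$ and $e$-saturation are
preserved, which is why Section~\ref{sec:descent} needs no lifting of prime
ideals.
\end{remark}

\begin{remark}
The proof gives no bound on the size of a basis or on the exponent in
Corollary~\ref{cor:main}(b). It also uses the fact that only finitely many
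variables lie outside the image of $\sigma$, so it does not apply as it stands to
several commuting endomorphisms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cohn}
R.~M. Cohn, \emph{Difference Algebra}, Interscience, New York, 1965.

\bibitem{Hrushovski}
E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms},
arXiv:math/0406514, 2004; revised manuscript, July 2012.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{An Introduction to Differential Algebra}, Hermann, Paris,
1957.

\bibitem{LevinMixed}
A.~Levin, \emph{On the ascending chain condition for mixed difference ideals},
Int. Math. Res. Not. IMRN (2015), no.~10, 2830--2840.

\bibitem{LevinPrime}
A.~Levin, \emph{Bivariate Kolchin-type dimension polynomials of non-reflexive
prime difference-differential ideals. The case of one translation},
arXiv:1909.08957, 2019.

\bibitem{LevinColeader}
A.~Levin, \emph{New multivariate dimension polynomials of inversive difference
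field extensions}, arXiv:2309.05082, 2023.

\bibitem{LiWang}
W.~Li and J.~Wang, \emph{The ascending chain condition for radical well-mixed
difference ideals}, arXiv:2610.34389, 2026.

\bibitem{RittRaudenbush}
J.~F. Ritt and H.~W. Raudenbush, \emph{Ideal theory and algebraic difference
equations}, Trans. Amer. Math. Soc. \textbf{46} (1939), 445--452.

\bibitem{WangMonomial}
J.~Wang, \emph{Monomial difference ideals}, Proc. Amer. Math. Soc. \textbf{145}
(2017), 1481--1496.

\bibitem{WangBinomial}
J.~Wang, \emph{Finite basis for radical well-mixed difference ideals generated by
binomials}, arXiv:1610.06990, 2016.

\bibitem{Wibmer}
M.~Wibmer, \emph{Finiteness properties of affine difference algebraic groups},
arXiv:1405.6603.

\end{thebibliography}

\end{document}
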